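# Sheets and triple points of the diagrams of 2-knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smooth 2-sphere in 4-space which has a diagram with at most three broken sheets is smoothly unknotted. Hence the least sheet number of a nontrivial 2-knot is four. Furthermore, a 2-knot which has a diagram with $s\ge2$ sheets has a diagram with at most $2s-4$ triple points. This bound is attained by the 2- and 3-twist-spun trefoils.

## 1. Introduction and Main results

A diagram of a classical knot is broken at its undercrossings into arcs, and there are as many arcs as crossings. For 2-knots the corresponding two counts give different invariants. The triple point number is studied in [SS1], [SS2], [S1], [S5], and the sheet number in [SaS], [S2], [S3], [S4]. (See [CS] for diagrams of surfaces.)

In this paper we find the least sheet number of a nontrivial 2-knot, and we compare the two invariants. Embeddings and isotopies are smooth.

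A *2-knot* $K$ is the image of an embedding $(f,h):S^2\to\mathbb R^3\times\mathbb R$. It is *unknotted* if it is isotopic to the standard sphere. We assume that $f$ is generic, so that its singularities are transverse double points, triple points and branch points (Whitney umbrellas). A *diagram* of $K$ is $f$ together with the order of the heights over each multiple point.

The *lower set* $\Lambda\subset S^2$ is the closure of the set of points $x$ for which there is $y$ with $f(x)=f(y)$ and $h(x)<h(y)$. The *sheets* of the diagram are the components of $S^2-\Lambda$. The *sheet number* $\mathrm{sh}(K)$ and the *triple point number* $t(K)$ are the least numbers of sheets and of triple points in diagrams of $K$.

The following is known.

(1) If $\mathrm{sh}(K)\le2$, then $K$ is unknotted [S3].

(2) The spun trefoil has sheet number four [SaS].

(3) If $\mathrm{sh}(K)\le3$, then $K$ has no nontrivial quandle coloring [S2]. Hence its group is $\mathbb Z$, and $K$ is topologically unknotted [FQ].

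These results leave one case, which is a case of the smooth unknotting conjecture.

**Problem A.** Is there a nontrivial 2-knot with sheet number three?

In §3 we prove that there is none.

**Theorem 1.** *A 2-knot which has a diagram with at most three sheets is unknotted. Thus the least sheet number of a nontrivial 2-knot is four.*

The only deep result used in the proof is Scharlemann's theorem [Sc]: *if the fourth coordinate of $\mathbb R^4$ restricts to a Morse function with at most four critical points on a 2-knot, then the knot is unknotted.* We do not use (1) or (3).

Each triple point gives a vertex of the graph $\Lambda$. However, each branch point is a free end of $\Lambda$, so Euler's formula does not bound the number of vertices by the number of sheets. This leads to a second problem.

**Problem B.** Is the triple point number of a 2-knot bounded in terms of its sheet number?

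In §2 we prove:

**Theorem 2.** *If a 2-knot $K$ has a diagram with $s\ge2$ sheets, then $t(K)\le 2s-4$.*

**Note.** (1) The 2- and 3-twist-spun trefoils have triple point numbers four and six ([SS1], [SS2]) and sheet numbers four and five [S4]. Equality holds for both.

(2) The 2-twist-spins of the figure-eight knot and of the $(2,5)$-torus knot have triple point number eight [S5]. Hence they need at least six sheets. The bound given by their 5-colorings is five [S2].

(3) A 2-knot with $t(K)\le3$ is ribbon [S1]. Hence a 2-knot with sheet number four is ribbon or has triple point number four. We do not classify these knots.

(4) We know of no earlier proof of either theorem. The study of $\Lambda$ as a graph, and parity arguments for double curves on the sphere, go back to Satoh's papers. Lemma 1 is a standard combination of Roseman moves [R], and Lemma 3 is the familiar fact that twisting a 1-handle does not change a surface (cf. [B]). The cancellation of maxima in §3 is similar to the Wirtinger number argument of [BKVV].

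The reduced diagrams constructed in the proof of Theorem 2 are the starting point of the proof of Theorem 1.

## 2. The proof of Theorem 2

We first fix notation. Let $\mathcal D$ be the set of pairs $z=(z^-,z^+)$ with $f(z^-)=f(z^+)$ and $h(z^-)<h(z^+)$, together with a pair $(p,p)$ for each branch point $p\in S^2$. Then $\mathcal D$ is a compact 1-manifold. Its components are the *double circles* and the *double arcs*.

For $e\subset\mathcal D$, let $e^-$ and $e^+$ be its two images in $S^2$, the *lower* and *upper curves* of $e$. Thus $\Lambda=\mathcal D^-$. For a double arc $\gamma$, the union $\hat\gamma=\gamma^-\cup\gamma^+$ is a closed curve. By Alexander duality, the number of sheets is $1+b_1(\Lambda)$.

A function $h'$ on $S^2$ is *admissible* if it has the following properties.

(1) $h'(z^-)<h'(z^+)$ for every interior point $z$ of $\mathcal D$.

(2) At each branch point, $h'$ has positive derivative in the direction from the lower curve to the upper curve.

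Every admissible function gives an embedding $(f,h')$. The admissible functions form a convex set, so all these embeddings are isotopic to $K$.

A triple point has three preimages $B,M,T$, in order of increasing height. The points $(B,M)$, $(B,T)$, $(M,T)$ of $\mathcal D$ are said to have types $bm$, $bt$, $mt$. The curves in $S^2$ cross as follows, and they have no other crossings.

- At $B$, the lower curves of types $bm$ and $bt$ cross.
- At $M$, the upper curve of type $bm$ crosses the lower curve of type $mt$.
- At $T$, the upper curves of types $bt$ and $mt$ cross.

These points cut $\mathcal D$ into *edges*. Two edge-ends of each type lie at each triple point. An edge which joins a triple point to a branch point is a *hair* of that triple point. A double arc with no triple point is *plain*.

**Lemma 1.** *Let $e$ be a hair of type $mt$ or $bm$ of a triple point. There is an isotopy of $K$ which removes this triple point, creates no other, and preserves the hairs of the other triple points. It changes $\Lambda$ as follows.*

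*(1) If $e$ has type $mt$, the crossing at $B$ is smoothed. The number of sheets does not increase.*

*(2) If $e$ has type $bm$, consider the arc $\pi=e^-\cup e^+$ from $B$ to $M$. The two lower curves which are transverse to $\pi$ at $B$ and $M$ are cut there. Their four ends are rejoined by two arcs parallel to $\pi$, one on each side.*

*Proof.* Near the image of $e$, the projection consists of an umbrella $A:(u,v)\mapsto(u,uv,v^2)$ and a disc $D$ in the plane $\{x_3=1\}$. The edge $e$ corresponds to $u=0$, $|v|\le1$.

The disc $D$ is the bottom sheet in (1) and the top sheet in (2). So we may take the height function on the central part of $D$ to be below all of $A$, respectively above all of $A$. Push this part down the $x_3$-axis in a thin finger which ends beyond the branch point. This is an isotopy in $\mathbb R^4$, and the new disc misses the double line of $A$.

In $A$, the curves $v=\pm1$ are replaced by one arc in $\{u>0\}$ and one arc in $\{u<0\}$. In $D$, the crossing is smoothed. This gives both descriptions. Smoothing a crossing of a graph does not increase $b_1$. ∎

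**Lemma 2.** *The two $bt$-edges of a triple point are not both hairs.*

*Proof.* Suppose they are. They form a double arc $\beta$, and $c=\hat\beta$ is an embedded circle. It meets the other curves only at $B$ and $T$. Let $\gamma$ and $\delta$ be the double curves through $(B,M)$ and $(M,T)$.

A closed curve in $S^2$ cannot cross $c$ exactly once. If $\gamma$ were a circle, $\gamma^-$ would do so. Hence $\gamma$ is an arc. If $\gamma\ne\delta$, then $\hat\gamma$ would do so. Hence $\gamma=\delta$.

Parametrize $\gamma$ from a branch point $p$, with $\gamma(a)=(B,M)$ and $\gamma(b)=(M,T)$. Both $\gamma^-$ and $\gamma^+$ start at $p$. The first crosses $c$ only at time $a$, and the second only at time $b$. Since $a\ne b$, exactly one of the points $\gamma^+(a)$ and $\gamma^-(b)$ is on the same side of $c$ as $p$. But both points are $M$. This is a contradiction. ∎

A triple point whose two $bm$-edges are hairs is a *neck*. These edges form its *neck arc* $\gamma$. The *neck circle* $\hat\gamma$ is embedded. It meets the other curves only at $B$ and $M$, where it crosses lower curves.

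**Lemma 3.** *Reversing the order of the heights along a neck arc gives another diagram of $K$, with the same number of sheets.*

*Proof.* A neighborhood of the neck circle is an annulus. In suitable coordinates, $f$ is given on it by
$$(\theta,r)\mapsto(\cos\theta,\ r\sin\theta,\ r),\qquad |r|\le1 .$$
The only other part of the projection nearby is the top sheet. So we may choose the height function on the annulus to be $-N\pm\rho(r)\sin\theta$, where $N$ is large and $\rho$ is a bump function with $\rho(0)>0$. The two signs give the two orders.

Regard $r$ as time. Up to isotopy, each annulus is the track of a round circle in a 3-ball which is turned about a diameter, through $\pi$ in one case and through $-\pi$ in the other. The two motions differ by a full turn about the diameter. In $SO(3)$, this loop is homotopic to a full turn about the axis of the circle, which preserves the circle. Hence the two annuli are isotopic relative to their boundaries. The isotopy takes place below the top sheet.

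In $\Lambda$, an arc attached only at $B$ is replaced by an arc attached only at $M$. So $b_1(\Lambda)$ is unchanged. ∎

Among the diagrams of $K$ with at most $s$ sheets, take one with the fewest triple points. We call it *reduced*. It has the following properties.

(1) There is no hair of type $mt$. This follows from Lemma 1(1).

(2) No triple point has three hairs. By Lemma 2, such a point would be a neck with a hair of type $bt$. Lemma 3 exchanges $B$ and $M$, and so turns this hair into one of type $mt$. Then Lemma 1(1) removes the triple point without adding a sheet.

Thus each triple point of a reduced diagram is one of the following.

- A neck, with no further hair.
- A *corner*, which has one hair of type $bm$ and one of type $bt$.
- A *node*, which has at most one hair.

Remove from $\Lambda$ the lower curves of the hairs and of the plain arcs, keeping the points $B$. We call the remaining graph $\Gamma$ the *core*. It contains all the points $B$ and $M$, it has no free ends, and $b_1(\Gamma)=b_1(\Lambda)\le s-1$. The point $B$ has degree two in $\Gamma$ for a neck or a corner, and degree at least three for a node.

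If $\Gamma$ is empty, there is no triple point. Otherwise the number of nodes is at most
$$\sum_v(\deg v-2)=2\bigl(b_1(\Gamma)-b_0(\Gamma)\bigr)\le2s-4 .$$
Every neck and every corner has a hair of type $bm$. We remove them one after another by Lemma 1(2). This may add sheets, but it adds no triple point. Therefore $t(K)\le2s-4$. This completes the proof. ∎

## 3. The proof of Theorem 1

Take a reduced diagram of $K$ for $s=3$. Then $b_1(\Gamma)\le2$. So $\Gamma$ is empty, a circle, two circles, a figure-eight, a theta graph, or a *d"umbbell* (two loops joined by a *bridge*).

We keep $f$ fixed and look for a new height function with at most four critical points.

### A criterion

Plain arcs and neck arcs are called *exceptional*. A *building sequence* is a sequence of polyhedra
$$\emptyset=G_0\subset G_1\subset\dots\subset G_k=S^2$$
in which each term is obtained from the preceding one by one of the following steps.

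(E1) Add an arc which meets the preceding term in exactly one of its ends.

(E2) Add an open disc $Y$ and an open arc $\sigma$ of its boundary, where $Y$ lies on only one side of $\sigma$ and the rest of its boundary is already present. We say that we *fill $Y$ through $\sigma$*.

(C) Add a point, or an arc whose two ends are present, or an open disc whose whole boundary is present.

**Lemma 4.** *Suppose that a building sequence has at most four steps (C) and has the following properties.*

*(a) For each interior point $z$ of a non-exceptional double curve, some $G_i$ contains $w^-$ for all $w$ near $z$, and does not contain $z^+$.*

*(b) For each end $p$ of a non-exceptional double arc, the first $G_i$ which contains $p$ agrees with $\Lambda$ near $p$.*

*(c) For each neck circle $c$, the first $G_i$ which meets $c$ meets it in exactly one of the two points of $c\cap\Gamma$, and lies in $\Gamma$ near that point.*

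*Then $K$ is unknotted.*

*Proof.* Take thin regular neighborhoods $W_i$ of $G_i$, with $W_{i-1}\subset\operatorname{Int}W_i$. For $p$ and $i$ as in (b), push $\partial W_i$ back along the upper curve until it crosses that curve transversely at $p$.

By (a), (b) and compactness, we can choose the $W_i$ so that each interior point $z$ of a non-exceptional double curve satisfies $z^-\in\operatorname{Int}W_i$ and $z^+\notin W_i$ for some $i$.

A step (E1) or (E2) adds a collar to $W_{i-1}$, and a step (C) adds one handle. So there is a Morse function $g$, with at most four critical points, which has the $W_i$ as regular sublevel sets. It is admissible along all the non-exceptional double curves.

Let $\gamma$ be an exceptional arc and put $c=\hat\gamma$. Some sublevel set of $g$ meets $c$ transversely in a single arc $I$, chosen as follows.

- If $\gamma$ is plain, perturb $g$ and take a level slightly above the minimum of $g|_c$.
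- If $\gamma$ is a neck arc, take the $W_i$ given by (c). Then $I$ contains exactly one point of $c\cap\Gamma$. By Lemma 3, we may assume that this point is $B$.

There is a diffeomorphism $\varphi$ of $S^2$, supported near $c$ and equal to the identity near all the other curves, which preserves $c$ and carries $\gamma^-$ onto $I$. Then $g\circ\varphi$ is admissible along $\gamma$ as well.

The circles $c$ are disjoint, so we can do this for all of them. We obtain an admissible Morse function with at most four critical points. By Scharlemann's theorem, $K$ is unknotted. ∎

Below, graphs are always added in short steps, so that the two points of a neck circle on $\Gamma$ enter at different times. The lower curves of the hairs of nodes and corners are added with free tips, before any disc is filled. Conditions (b) and (c) will then hold, and we have to check (a).

If $\sigma$ is a short arc of $\Gamma$ which contains no point $B$, we write $\sigma^+$ for the corresponding upper arc.

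### The corners

Let $\kappa$ be a corner, and let $\pi_\kappa$ be the arc from $B_\kappa$ to $M_\kappa$ given by its $bm$-hair. Call the side of $\pi_\kappa$ which contains the $bt$-hair the *right* side. The lower curves transverse to $\pi_\kappa$ at $B_\kappa$ and $M_\kappa$ each have a left end and a right end.

Let $\Lambda'$ be $\Lambda$ with small neighborhoods of $B_\kappa$ and $M_\kappa$ removed. In the move of Lemma 1(2), the new arc on the right is attached to a hair and creates no cycle. Hence the new lower set has first Betti number
$$\begin{cases}b_1(\Lambda')+1&\text{if the two left ends are connected in }\Lambda',\\ b_1(\Lambda')&\text{otherwise.}\end{cases}\tag{$*$}$$
This holds in any diagram, for any triple point with these two hairs.

**Lemma 5.** *Suppose that there is a corner. Then $\Gamma$ is a dumbbell, and the following hold.*

*(1) For each corner $\kappa$, the points $B_\kappa$ and $M_\kappa$ lie on the bridge. The segment $J_\kappa$ between them joins the two left ends.*

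*(2) Any two segments $J_\kappa$ are disjoint or nested.*

*Proof.* Since the diagram is reduced, the number $(*)$ is at least three. Hence $b_1(\Lambda')=b_1(\Lambda)=2$, and the left ends are connected in $\Lambda'$.

Cut $\Gamma$ at $B_\kappa$ and $M_\kappa$. There are four ends: the two left ends, the $bm$-end at $B_\kappa$, and the right end at $M_\kappa$. Rejoining them creates no cycle. So the component containing the left ends and the components containing the other two ends are all different.

Each of the last two components has only one free end, so it contains a cycle. Since $b_1(\Gamma)=2$, the graph $\Gamma$ is a dumbbell and the first component is a segment of its bridge. This proves (1).

Suppose that $J_\kappa$ contains exactly one of $B_{\kappa'}$ and $M_{\kappa'}$. Apply Lemma 1(2) at $\kappa$. The new lower set has $b_1=3$, and $J_\kappa$ closes up to a cycle in a component of its own.

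Now $B_{\kappa'}$ and $M_{\kappa'}$ lie in different components, and one of them lies on a cycle. By $(*)$, the move at $\kappa'$ gives $b_1\le2$. We obtain a diagram with at most three sheets and fewer triple points. This is a contradiction, which proves (2). ∎

When $\Gamma$ is a dumbbell, let $E_1,E_2$ be the sheets inside its loops, and let $O$ be the third sheet. For each corner $\kappa$ we make the following choices.

- An arc $\rho_\kappa$ which runs parallel to $\pi_\kappa$ on its right, from $B_\kappa$ to a point of the bridge just beyond $M_\kappa$. Its interior meets no lower or upper curve.
- A short open arc $\mu_\kappa$ of the bridge around $M_\kappa$, which does not contain the end of $\rho_\kappa$.

For any connected core, let $G$ be the union of $\Gamma$, the lower curves of the hairs of nodes and corners, and the arcs $\rho_\kappa$. Put $H=G-\bigcup_\kappa\mu_\kappa$. If there is no corner, then $H=G$.

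The arc $\rho_\kappa$ and the part of the bridge between its ends bound a disc $\Delta_\kappa$ which contains $\pi_\kappa$. The rest of the bridge, the two loops and the $bt$-hair of $\kappa$ lie outside this disc. Let $Y_\kappa$ be the component of $S^2-G$ in $\Delta_\kappa$ which is adjacent to $\mu_\kappa$.

Order the corners so that $\kappa'$ precedes $\kappa$ whenever $J_{\kappa'}\subsetneq J_\kappa$. Then we have the following.

(i) *Starting from $H$, we can fill each $Y_\kappa$ through $\mu_\kappa$, in this order.* Indeed, if another arc $\mu_{\kappa'}$ lies on the boundary of $Y_\kappa$, then $\kappa'$ precedes $\kappa$ by Lemma 5(2). The result is $G\cup\bigcup_\kappa\Delta_\kappa$, which collapses onto $\Gamma$. In particular, $H$ is connected and $b_1(H)=b_1(\Gamma)$.

(ii) *The arc $\mu_\kappa^+$ lies in $O$. It lies neither in $Y_\kappa$ nor in any earlier $Y_{\kappa'}$.* Indeed, $\mu_\kappa^+$ is close to $T_\kappa$. The lower and upper curves of the $bt$-hair join $B_\kappa$ to $T_\kappa$ without crossing $G$. So $T_\kappa$ lies in $O$ and outside $\Delta_\kappa$. If $T_\kappa\in\Delta_{\kappa'}$, then $B_\kappa\in J_{\kappa'}$, and so $\kappa$ precedes $\kappa'$.

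We call the steps in (i) *filling the corner discs*. By (ii), they give (a) for the points $z$ with $z^-\in\overline{\mu_\kappa}$, provided that no other part of $O$ has been filled before.

Apart from branch points, the upper curves of the non-exceptional double curves meet $H$ only at the points $M$ of the nodes. So (a) holds on the part of $H$ added before any filling, provided that a neighborhood of $B$ in $H$ is added before $M$ for each node.

### The building sequences

**Case 1: $\Gamma$ is empty or a circle.** There is no node and no corner. If $\Gamma$ is empty, add a point and then its complement. If $\Gamma$ is a circle, add it with two steps (C), and then add the two complementary discs.

**Case 2: $\Gamma$ consists of two circles $\ell_1,\ell_2$.** Let $E_1,E_2$ be the disc sheets which they bound, and let $O$ be the annular sheet.

All the triple points are necks. Each $\ell_i$ is therefore the lower curve of a double circle. Its upper curve $u_i$ does not meet $\Gamma$, and so lies in a single sheet. By parity, each neck circle meets one $\ell_i$ twice and misses the other.

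Suppose first that $u_1$ and $u_2$ both lie in $O$. For $i=1,2$, add $\ell_i$ minus a short arc $\sigma_i$, and fill $E_i$ through $\sigma_i$. This uses two steps (C), and (a) is now satisfied. Then add an arc across $O$, and finally the rest of $O$. There are four steps (C).

Suppose next that $u_1$, say, does not lie in $O$. We proceed as follows.

1. Add $\ell_2$, with two steps (C).
2. Extend an arc across $O$ from $\ell_2$ to $\ell_1$, avoiding the neck circles of $\ell_1$. To find it, take any such arc. If it is about to meet one of these circles, stop it and continue parallel to that circle until it reaches $\ell_1$.
3. Add $\ell_1$ minus a short arc $\sigma$, and fill the rest of $O$ through $\sigma$.
4. Add $E_1$ and $E_2$, with two steps (C).

Condition (a) holds for $\ell_2$ after step 1, and for $\ell_1$ after step 3.

**Case 3: $\Gamma$ is a figure-eight, a theta graph, or a dumbbell in which the point $M$ of some node is not on the bridge.**

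If there are two nodes, number them so that some path $P$ in $H$ from $B_1$ to $B_2$ avoids $M_2$. This is possible for a theta graph because it has three such paths. For a dumbbell it is possible by assumption. If there is one node, put $P=\{B_1\}$.

Add a small neighborhood of $B_1$ in $H$, then $P$, and then a small neighborhood of $B_2$ if there is a second node. For each node, $B$ has now been added before $M$.

Choose a short generic arc $\sigma$ on a cycle of $\Gamma$, away from what has been added. Add the rest of $H-\sigma$. Since this graph is connected and has $b_1=1$, we have used two steps (C) so far.

The two sides of $\sigma$ lie in different sheets. Let $Y$ be one of them which does not contain $\sigma^+$.

- If $\Gamma$ is a dumbbell and $Y=O$, first fill the corner discs. Then fill the rest of $O$ through $\sigma$.
- Otherwise, first fill $Y$ through $\sigma$. Then fill the corner discs, if there are any.

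In either order, $\sigma^+$ has not been added when $\sigma$ is added. Together with (ii), this gives (a). Two open discs remain, and we add them. There are four steps (C).

**Case 4: $\Gamma$ is a dumbbell, and the points $M_1,M_2$ of both nodes are on the bridge.** Let $B_i$ be the node on the loop which bounds $E_i$.

We claim that this loop leaves $B_i$ along at least one $bm$-edge. Otherwise it passes straight through $B_i$ along the two $bt$-edges. The bridge then begins with one $bm$-edge, and the other $bm$-edge is a hair which points into $E_i$. The upper curve of this hair joins its tip to $M_i$ without crossing $\Gamma$. This is impossible, because $M_i$ is on the bridge.

Choose a short arc $\sigma_i$ of the loop on this $bm$-edge, close to $B_i$. Then $\sigma_i^+$ is close to $M_i$, and so lies in $O$. We proceed as follows.

1. Add small neighborhoods of $B_1$ and $B_2$ in $H$, with two steps (C).
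2. Add the rest of the tree $H-\sigma_1-\sigma_2$, with one step (C).
3. Fill $E_1$ through $\sigma_1$ and $E_2$ through $\sigma_2$.
4. Fill the corner discs.
5. Add the remaining open disc, with one step (C).

Both points $B_i$ are added before the points $M_i$, and the arcs $\sigma_i$ are added before any part of $O$ is filled. Together with (ii), this gives (a).

In every case Lemma 4 applies, and $K$ is unknotted. This completes the proof. ∎
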